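\documentclass[letterpaper,12pt]{article}
\usepackage[letterpaper, total={6.5in, 9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\LK}{\mathit{LK}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{A Short Proof of the Connectivity Threshold\\ for Bilateral Preference Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of $K_n$ independent uniform weights, and let $\LK(n,k)$ consist of the edges that are among the $k$ lightest at both of their endpoints. Dabirian and Subramanian proved that this graph becomes connected at $k=\log(n)$, within a window of order $\log\log(n)\sqrt{\log(n)}$. We give a short elementary proof, in which disconnectedness follows by adding one vertex and connectivity by deleting one. The same proof narrows the window to $O(1)$, which closes the gap left open in their paper. We also find an exact formula for the average degree.
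\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the connectivity threshold for the bilateral preference graphs $\LK(n,k)$ of La and Kabkab~\cite{LK}. To construct such a graph, we put \emph{i.i.d.}\ uniform $[0,1]$ weights on the edges of the complete graph $K_n$. Each vertex \emph{prefers} the $k$ lightest edges incident to it, and an edge is kept when both of its endpoints prefer it. La and Kabkab conjectured that connectivity sets in at $k=\log(n)$, and Dabirian and Subramanian~\cite{DS} proved the conjecture.

The following statement combines Theorems~\ref{thm:disconnected} and~\ref{thm:connected} below.

\begin{thm}\label{thm:main}
If $k-\log(n)\to-\infty$, then $\LK(n,k)$ is disconnected with high probability. If $k-\log(n)\to+\infty$, then it is connected with high probability.
\end{thm}

The main theorem of \cite{DS} gives the first conclusion for $k\leq\log(n)+t'\log\log(n)\sqrt{\log(n)}$ with $t'<-\frac12$, and the second for $k\geq\log(n)+t'\log\log(n)\sqrt{\log(n)}$ with $t'>\frac12$. Both statements are contained in Theorem~\ref{thm:main}.

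\paragraph{Outline of the Proof of the Main Results:} Call the $k^{th}$ smallest weight at a vertex its \emph{cutoff}. Both halves of the proof use the fact that the $n$ cutoffs add up to about $k$. For disconnectedness, we add a vertex. With probability about $e^{-k}$ no old vertex prefers its edge to the new one. If the old graph had no isolated vertex, the new vertex is then the only isolated one, and by symmetry this has probability at most $1/(n+1)$. So the old graph must have an isolated vertex when $e^{-k}$ is much larger than $1/n$. For connectivity, we delete a vertex. The very light edges connect almost all of the remaining vertices. When the deleted vertex is put back, it fails to attach to this large component with probability about $e^{-k}$, and a union bound over the vertices finishes the proof. The only probabilistic inequalities needed are the union bound and those of Markov and Cauchy--Schwarz.

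The cutoffs also give the mean degree in a few lines. This part is independent of the proof of Theorem~\ref{thm:main}; see Theorem~\ref{thm:degree}.

\begin{thm}\label{thm:main2}
Let $D$ be the degree of a vertex of $\LK(n,k)$, where $1\leq k\leq n-2$, and let $g(r)=r\binom{2r}{r}4^{-r}$. Then
\[\EE[D]=k-\frac{g(k)\,g(n-1-k)}{g(n-1)}.\]
\end{thm}

\smallskip
\noindent\textbf{Remark:} Take $k=\lceil\log(n)+\log\log(n)\rceil$. By the two theorems, $\LK(n,k)$ is connected with high probability although its mean degree is only $\log(n)-(1+o(1))\sqrt{\log(n)/\pi}$. An Erd\H{o}s--R\'enyi (\textsf{ER}) graph with this mean degree is disconnected with high probability.

\smallskip
\noindent\textbf{Open Problems:} We do not treat the case where $k-\log(n)$ stays bounded. The outline above suggests that the probability of connectivity is then $\exp(-ne^{-k})+o(1)$. We also leave aside the questions in \cite{DS} on the diameter and on the fluctuations of the degrees.

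\smallskip
\noindent\textbf{Organization of Paper:} Section~\ref{subsec:RW} reviews earlier work and Section~\ref{sec:model} sets up notation. Section~\ref{sec:sum} estimates the sum of the cutoffs. Sections~\ref{sec:disconnected} and~\ref{sec:connected} prove the two halves of Theorem~\ref{thm:main}, and Section~\ref{sec:degree} computes the mean degree.

\subsection{Related Work}\label{subsec:RW}

The study of connectivity in random graphs goes back to Gilbert~\cite{Gilbert} and to Erd\H{o}s and R\'enyi~\cite{ER}. The graph $G(n,p)$ is disconnected with high probability if $np-\log(n)\to-\infty$, and connected with high probability if $np-\log(n)\to+\infty$. Cooper and Frieze~\cite{CF} studied the unilateral version of the present model, where one endpoint's preference is enough to keep an edge. There $k=3$ already gives connectivity.

La and Kabkab~\cite{LK} placed the threshold for $\LK(n,k)$ between $0.5\log(n)$ and $2.4625\log(n)$. Their upper bound controls the cutoffs and locates an \textsf{ER} graph inside $\LK(n,k)$, and we use both of these ideas. Moharrami \emph{et al.}~\cite{MSLS} identified the local weak limit of the model in the sparse regime. They wrote its mean degree as an integral of two Erlang tails, and Section~\ref{sec:degree} starts from the finite-$n$ form of that expression.

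The closest work is \cite{DS}, which contains the only earlier proof of the threshold that we know of. It approximates random orderings of the edges by an urn model and estimates negative multinomial sums. It then obtains isolated vertices from a second moment calculation, which requires an analysis of the ways in which the preferences around two vertices can overlap. For connectivity, it combines an urn estimate for the minimum degree with a spanning tree count between two \textsf{ER} graphs. We need none of these steps, and we use no result of \cite{DS} or \cite{LK}.

Adding and deleting a vertex both have precedents in models with independent edges. Lemma~\ref{lem:add} is an analogue of the bound $n(1-p)^n\,\PP(G(n,p)\text{ is connected})\leq1$, which comes from a single term of Gilbert's recurrence~\cite{Gilbert}. Attaching each vertex to a large component built without its edges is also a known device. For example, Chakraborty, Luh and Singh~\cite{CLS} use it for band random graphs. The cutoffs allow us to apply both devices to the dependent edges of $\LK(n,k)$.

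\section{Mathematical Model}\label{sec:model}

The vertex set is $[n]=\{1,\dots,n\}$, and the edge $(i,j)$ has weight $W(i,j)=W(j,i)$. The graph $\LK(n,k)$ depends only on the order of the weights, so we may draw them from any continuous distribution. Until Section~\ref{sec:degree} we take them to be exponential with mean $1$. Ties have probability zero and are ignored. Limits are taken as $n\to\infty$ with $k=k(n)$, and \emph{with high probability} means with probability tending to $1$.

The cutoff $T_i$ is the $k^{th}$ smallest weight of an edge at $i$. For $j\neq i$ and $k\leq n-2$, let $T_i^{(j)}$ be the cutoff of $i$ in $K_n-j$. Three properties follow directly from the definitions.
\begin{itemize}
\item[(P1)] $T_i^{(j)}\geq T_i$, and $T_i^{(j)}$ is independent of the weights of the edges at $j$.
\item[(P2)] Vertex $i$ prefers $(i,j)$ if and only if $W(i,j)<T_i^{(j)}$. If it does not, then $T_i^{(j)}=T_i$.
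\item[(P3)] With the same weights, $\LK(n,k)$ is a subgraph of $\LK(n,k+1)$.
\end{itemize}

\section{Sum of the Cutoffs}\label{sec:sum}

We need the sum of the cutoffs and a truncated version of it. Define
\[L=\frac{9k}{8n},\qquad S=\sum_{i=1}^nT_i,\qquad S'=\sum_{i=1}^n\min(T_i,L).\]

\begin{lem}\label{lem:sum}
If $k\sim\log(n)$, then $\EE|S-k|=O(1)$ and $\EE|S'-k|=O(1)$.
\end{lem}

\begin{proof}
By memorylessness, $T_i$ is a sum of $k$ independent exponential variables with rates $n-1,\dots,n-k$ (this is R\'enyi's representation~\cite{Renyi}). It therefore has mean $\mu=k/n+O(k^2/n^2)$ and variance $O(k/n^2)$. In particular $L-\mu\sim k/(8n)$. Since $(T_i-L)^+\leq(T_i-\mu)^2/(L-\mu)$, we get
\[\EE[S]=k+o(1)\qquad\text{and}\qquad\EE|S-S'|\leq\frac{n\Var[T_1]}{L-\mu}=O(1).\]
It is now enough to show that $\Var[S']=O(1)$.

Put $Y_i=\min(T_i,L)$ and $Y_i^{(j)}=\min(T_i^{(j)},L)$ for $j\neq i$. By (P1), $Y_i^{(j)}$ is independent of $Y_j$. By (P2), it equals $Y_i$ unless $i$ prefers $(i,j)$, which has probability $k/(n-1)$. All of these variables lie in $[0,L]$, so
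\[\Cov[Y_i,Y_j]=\EE\Big[\big(Y_i-Y_i^{(j)}\big)\big(Y_j-\EE[Y_j]\big)\Big]\leq\frac{kL^2}{n-1}.\]
Hence $\Var[S']\leq nL^2+nkL^2=O(k^3/n)=o(1)$.
\end{proof}

\section{Disconnectedness of $\LK(n,k)$ Graphs Below $\log(n)$}\label{sec:disconnected}

Let $N$ be the event that $\LK(n,k)$ has no isolated vertex. We bound its probability by comparing $\LK(n,k)$ with $\LK(n+1,k)$.

\begin{lem}\label{lem:add}
For all $1\leq k\leq n-1$,
\[\EE\big[\mathbf{1}_N\,e^{-S}\big]\leq\frac{1}{n+1}.\]
\end{lem}

\begin{proof}
Add a vertex $n+1$, with new independent weights on its edges. Let $F$ be the event that $W(i,n+1)>T_i$ for every $i\in[n]$, where $T_i$ is still the cutoff in $K_n$. Given the old weights, $F$ has probability $e^{-S}$. The left-hand side is therefore $\PP(N\cap F)$.

On $F$, each old vertex prefers the same $k$ edges as before, so $\LK(n+1,k)$ is $\LK(n,k)$ together with the isolated vertex $n+1$. Thus, on $N\cap F$, vertex $n+1$ is the only isolated vertex of $\LK(n+1,k)$. The $n+1$ events ``$j$ is the only isolated vertex'' are disjoint and equally likely, so each has probability at most $1/(n+1)$.
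\end{proof}

\begin{thm}\label{thm:disconnected}
If $k-\log(n)\to-\infty$, then with high probability $\LK(n,k)$ has an isolated vertex, and so is disconnected.
\end{thm}

\begin{proof}
By (P3) we may raise $k$ to $\lceil\log(n)-\sqrt{\log(n)}\rceil$ whenever it is smaller, so assume $k\sim\log(n)$. Let $x=(\log(n)-k)/2$. Then $x\to\infty$ and $e^{k+x}=ne^{-x}$. By Markov's inequality and Lemmas~\ref{lem:sum} and~\ref{lem:add},
\[\PP(N)\leq\PP(S>k+x)+e^{k+x}\,\EE\big[\mathbf{1}_N\,e^{-S}\big]\leq O(1/x)+e^{-x}\to0.\qedhere\]
\end{proof}

\section{Connectivity of $\LK(n,k)$ Graphs Above $\log(n)$}\label{sec:connected}

We use the following standard bound twice. For independent events whose probabilities have sum $\lambda\leq k/e^2$, a union bound over sets of $k$ events gives
\begin{equation}\label{eq:tail}
\PP(\text{at least $k$ of the events occur})\leq\frac{\lambda^k}{k!}\leq\Big(\frac{e\lambda}{k}\Big)^k\leq e^{-k}.
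\end{equation}
The constant $8$, in $L$ and below, is chosen because $8>e^2$.

Let $H$ be the \textsf{ER} graph on $[n]$ formed by the edges of weight less than $k/(8n)$. Let $C_j$ be the vertex set of the largest component of $H-j$, with ties broken by the smallest vertex label. Note that $C_j$ is determined by the weights in $K_n-j$.

\begin{lem}\label{lem:core}
Suppose that $k\sim\log(n)$ and $k-\log(n)\to+\infty$. Then with high probability $H$ is a subgraph of $\LK(n,k)$ and $|C_j|\geq n-35n/k$ for every $j$.
\end{lem}

\begin{proof}
Each edge lies in $H$ with probability at most $k/(8n)$. By \eqref{eq:tail}, all degrees in $H$ are less than $k$, except with probability at most $ne^{-k}\to0$. In that case every edge of $H$ is preferred by both of its endpoints.

Let $m=17n/k$, and consider a partition $[n]=\{j\}\cup A\cup B$ with $|A|,|B|\geq m$. For large $n$ we have $|A||B|\geq m(n-1)/2\geq8n^2/k$, so the probability that $H$ has no edge between $A$ and $B$ is at most $e^{-n}$. There are at most $n2^n=o(e^n)$ such partitions. Hence, with high probability, for every $j$ no union of components of $H-j$ has its size in $[m,n-1-m]$. If we collect the components one at a time, their total size goes from $0$ to $n-1$ and must jump over this interval. So some component has at least $n-1-2m\geq n-35n/k$ vertices.
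\end{proof}

\begin{thm}\label{thm:connected}
If $k-\log(n)\to+\infty$, then $\LK(n,k)$ is connected with high probability.
\end{thm}

\begin{proof}
By (P3) we may lower $k$ to $\lfloor\log(n)+\sqrt{\log(n)}\rfloor$ whenever it is larger, so assume $k\sim\log(n)$. Let $x=(k-\log(n))/2$. Then $x\to\infty$, $x=o(k)$ and $ne^{-k+x}=e^{-x}$. We take $n$ large throughout.

On the event in Lemma~\ref{lem:core}, the sets $C_j$ are connected in $\LK(n,k)$ and have more than $n/2$ vertices each, so they all lie in one component. Let $F_j$ be the event that $j$ has no $\LK(n,k)$-neighbor in $C_j$. It remains to show that with high probability no $F_j$ occurs.

For $i\neq j$ define
\[a_{ij}=\min\big(T_i^{(j)},L\big)\,\mathbf{1}_{\{i\in C_j\}},\qquad S_j=\sum_{i\neq j}a_{ij}.\]
By (P1) and Lemma~\ref{lem:core}, with high probability $S_j\geq S'-35nL/k\geq S'-40$ for all $j$ simultaneously. Lemma~\ref{lem:sum} and Markov's inequality then give
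\begin{equation}\label{eq:allj}
\PP\Big(\min_jS_j<k-x\Big)\to0.
\end{equation}

Fix $j$. Call the edge $(i,j)$ \emph{good} if $W(i,j)<a_{ij}$, and \emph{bad} if $a_{ij}\leq W(i,j)<L$. Suppose that there is a good edge and that there are fewer than $k$ bad ones. Let $(i,j)$ be the lightest good edge. Then $i\in C_j$, and $i$ prefers this edge by (P2). Every lighter edge at $j$ is bad, so $j$ prefers it too. Thus $F_j$ can occur only if there is no good edge or there are at least $k$ bad edges.

Now condition on the weights in $K_n-j$, and suppose that $S_j\geq k-x$. The numbers $a_{ij}$ are then fixed, while the weights at $j$ are still independent exponentials. The probability that no edge is good is $e^{-S_j}\leq e^{-k+x}$. The edge $(i,j)$ is bad with probability at most $L-a_{ij}$, and
\[\sum_{i\neq j}(L-a_{ij})\leq nL-S_j\leq\frac k8+x\leq\frac{k}{e^2}.\]
By \eqref{eq:tail}, the probability of at least $k$ bad edges is at most $e^{-k}$. Therefore $\PP(F_j,\,S_j\geq k-x)\leq2e^{-k+x}$. Summing over $j$ and using \eqref{eq:allj},
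\[\PP\Big(\bigcup_jF_j\Big)\leq\PP\Big(\min_jS_j<k-x\Big)+2e^{-x}\to0.\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Average Degree of $\LK(n,k)$ Graphs}\label{sec:degree}

We finish by proving Theorem~\ref{thm:main2} and deducing the mean degree asymptotics of \cite{DS}. The function $g$ can be written as
\[g(r)=\frac{r}{4^r}\binom{2r}{r}=\frac{2\,\Gamma(2r)}{4^r\,\Gamma(r)^2}=\frac{2r-1}{2^{2r-1}}\binom{2r-2}{r-1}.\]

\begin{thm}\label{thm:degree}
Let $1\leq k\leq n-2$ and $l=n-1-k$. Then $\EE[D]=k-g(k)g(l)/g(k+l)$. Consequently, $\EE[D]=k-g(k)(1+O(k/n))$ for $k=o(n)$. If $k\to\infty$ and $k=o(\sqrt n)$, then
\[\EE[D]=k-\sqrt{\frac k\pi}+\frac{1}{8\sqrt{\pi k}}+o\Big(\frac1{\sqrt k}\Big).\]
\end{thm}

\begin{proof}
Take the weights uniform in $[0,1]$. The variables $X=T_1^{(2)}$, $Y=T_2^{(1)}$ and $W(1,2)$ are independent. Each of $X$ and $Y$ is the $k^{th}$ smallest of $n-2$ uniform variables, so it has the beta density $f(u)=u^{k-1}(1-u)^{l-1}/\mathrm{B}(k,l)$. By (P2), the edge $(1,2)$ is present exactly when $W(1,2)<\min(X,Y)$. Hence $\EE[D]=(k+l)\,\EE[\min(X,Y)]$. Since $(k-(k+l)u)f(u)$ is the derivative of $u(1-u)f(u)$,
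\begin{align*}
k-\EE[D]&=2\int_0^1f(y)\int_0^y\big(k-(k+l)u\big)f(u)\,du\,dy\\
&=2\int_0^1y(1-y)f(y)^2\,dy=\frac{2\,\mathrm{B}(2k,2l)}{\mathrm{B}(k,l)^2}=\frac{g(k)g(l)}{g(k+l)}.
\end{align*}
Stirling's formula gives $g(r)=\sqrt{r/\pi}\,\big(1-\frac1{8r}+O(r^{-2})\big)$. Thus $g(l)/g(k+l)=1+O(k/n)$ for $k=o(n)$. The last claim follows by expanding $g(k)$, since $g(k)\,k/n=o(1/\sqrt k)$ when $k=o(\sqrt n)$.
\end{proof}

\end{document}
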